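\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\SO}{SO}

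\begin{document}

\title[Dirac spectra under codimension one collapse]{A short proof of Roos's theorem on Dirac spectra under codimension one collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roos determined the limit of the spectrum of the Dirac operator with a symmetric $W^{1,\infty}$-potential on spin manifolds that lose one dimension while sectional curvature and diameter stay bounded. We give a short proof of her theorem, including orbifold and nonorientable limits. The lower bound for the divergent eigenvalues comes from one inner product, and the convergence of the others from one resolvent identity. The argument gives convergence of the resolvents in norm and extends to potentials that are merely bounded.
\end{abstract}
\maketitle

\section{Introduction}

Closed manifolds with bounded sectional curvature and diameter may converge to a space of lower dimension. The geometry of such a collapse is described by the work of Cheeger, Fukaya and Gromov \cite{CFG}, and its effect on the Laplacian on functions was found by Fukaya \cite{Fuk87}. For the Dirac operator the effect depends on the spin structure.

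Ammann and B\"ar \cite{AB} treated principal circle bundles with geodesic fibers. Ammann \cite{Amm} allowed the fiber length to vary, provided that its product with the curvature of the bundle tends to zero. Lott \cite{Lott} studied Dirac-type operators in every codimension; for general sequences with singular limit he obtained convergence of the absolute values of the eigenvalues. Roos \cite{Roos} settled the case of codimension one, with a potential. She showed that all eigenvalues diverge if the spin structures are nonprojectable. If they are projectable, part of the spectrum converges to that of an explicit Dirac operator with potential on the limit orbifold, and the rest diverges. Later work deals with smooth limits of any codimension \cite{Roos20} and with rescaled fibers in noncommutative geometry \cite{FL}.

In this note we reprove \cite[Theorems 5.1 and 5.2]{Roos} in three steps. First, we modify the invariant metric so that its quotient is exactly the limit metric. The invariant spinors then form one fixed Hilbert space, and only one comparison of metrics is needed. Second, we pair the Dirac operator with its vertical part instead of squaring it. The horizontal part drops out, and the lower bound follows. Third, we compare resolvents. The lower bound already suppresses the coupling of invariant and noninvariant spinors, so the potential need not be close to an invariant one.

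Several ingredients of \cite{Roos} thereby become unnecessary: the twisted Dirac operators for the nonzero Fourier modes and the $\mathrm{spin}^{\bbC}$ structures behind them, Ammann's eigenvalue estimate, the continuity theorem of \cite{Now}, the comparison of injectivity radii from \cite{Roos18}, and the passage to orientation covers. Parity and orientability enter only in writing out the limit operator. Apart from textbook facts we quote only the fibration theorem for the collapse, which is needed to state the result.

The splitting of the Dirac operator and the anticommutation of its parts are due to \cite{AB,Amm}. The pairing is the usual argument for the spectral gap of a block operator matrix whose diagonal entries have opposite signs; see \cite{KT,KLT} for related eigenvalue estimates on symmetric manifolds and warped products. Metrics are compared by the method of \cite{BG}, made uniform by the Schr\"odinger--Lichnerowicz formula as in \cite[Proposition 1]{Lott}. The comparison of resolvents on different Hilbert spaces is familiar from thin domains, see \cite{Post}.

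Section 2 contains the geometric estimates. Section 3 describes the spinors and the limit operator, and Section 4 relates the Dirac operators to each other. The two theorems are proved in Section 5. In Section 6 we compare with \cite{Amm} and treat bounded potentials.

\section{Collapse of codimension one}

Throughout, $(M_a,g_a)_{a\in\mathbb N}$ are closed connected spin manifolds of dimension $n+1\geq 2$ with $|\sec|\leq 1$ and diameter at most $d$. We assume that they converge in the Gromov--Hausdorff sense to a space $N$ of dimension $n$. The letter $C$ denotes constants independent of $a$, and we freely discard finitely many $a$.

We use the structure theory of collapse in the following form.

\begin{thm}[Fukaya, Cheeger--Fukaya--Gromov]\label{structure}
The space $N$ is a closed orbifold with a $C^{1,\alpha}$-metric $h$. For large $a$ there are an $\bbS^1$-orbifold bundle $f_a\colon M_a\to N$ with structure group $\bbS^1\rtimes\{\pm1\}$ and smooth metrics $\tilde g_a$ on $M_a$ and $h_a$ on $N$ such that:
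\begin{enumerate}
\item $f_a\colon (M_a,\tilde g_a)\to(N,h_a)$ is a Riemannian submersion, and the local circle actions preserve $\tilde g_a$;
\item $\|\tilde g_a-g_a\|_{C^1}$, $\|h_a-h\|_{C^1}$ and the maximal length of the fibers tend to zero;
\item $|\sec(\tilde g_a)|\leq C$.
\end{enumerate}
\end{thm}

Norms on $M_a$ refer to $g_a$ and its Levi-Civita connection. The statements about $N$ are in \cite[Theorem 10.1]{Fuk88} and \cite[Proposition 11.5]{Fuk90}. The fibration and the metrics are constructed in \cite{CFG}, equivariantly on the frame bundle, after a smoothing that keeps the curvature bounded \cite[Proposition 2.5]{Rong}. Summaries are given in \cite[Sections 2 and 4]{Roos18} and, for manifolds $N$, in \cite[Theorem 2.1]{Roos20}.

\begin{rem}
The 2017 preprint \cite{Roos} expresses the assumption $\dim N=n$ by a lower bound on $\vol/\inj$. The injectivity radius has to be read pointwise there, as in \cite[Theorem 1.1]{Roos18}: for the global one, the round lens spaces $L(q^2+1,q)$ satisfy $\vol/\inj\geq2\pi$ but converge to an interval. We therefore assume $\dim N=n$ directly.
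\end{rem}

Fix finitely many orbifold charts $U\to U/\Gamma$ of $N$, where $U\subset\bbR^n$ is the unit ball. We arrange that each extends to a larger ball and that the balls of radius $\frac12$ cover $N$. Over a chart, $M_a$ is the quotient of $U\times\bbR/2\pi\bbZ$ by $\Gamma$. We compute on this product, with coordinates $(y,\theta)$. There
\[
\tilde g_a=h_a+l_a^2\,\omega_a^2,
\]
where $l_a>0$ is a function and $\omega_a-d\theta$ is a one-form on $U$. Put
\[
K=\partial_\theta,\quad e_0=K/l_a,\quad u_a=\log l_a,\quad \ell_a=\max_N l_a,\quad \cF_a=l_a\,d\omega_a .
\]
Then $\ell_a\to0$. Since $M_a$ is oriented, the sign of $K$ is fixed by an orientation of $U$. Thus $\cF_a$ is a two-form on $N$ with values in the determinant bundle $\cK$.

An orthonormal frame $(\xi_1,\dots,\xi_n)$ on $U$ has horizontal lifts $e_i=\xi_i-\omega_a(\xi_i)\partial_\theta$. We call the positively oriented frame $(e_0,\dots,e_n)$ \emph{adapted}, and write $(e^0,\dots,e^n)$ for its coframe. We have
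\begin{equation}\label{de0}
de^0=du_a\wedge e^0+\cF_a,
\end{equation}
and $e^1,\dots,e^n$ are pulled back from $U$. Hence the Koszul formula gives:
\begin{itemize}
\item[$(*)$] The Christoffel symbols of an adapted frame without an index $0$ are those of $(\xi_i)$. The others are $0$, $\pm\xi_i(u_a)$ or $\pm\frac12\cF_a(\xi_i,\xi_j)$.
\end{itemize}
On horizontal vectors, O'Neill's tensor is $A_a=-\frac12\cF_a\otimes e_0$. We use the norms $|\cF_a|^2=\sum_{i<j}\cF_a(\xi_i,\xi_j)^2$ and $|A_a|=\frac12|\cF_a|$.

\begin{lem}\label{bounds}
We have $\|du_a\|_\infty+\|\cF_a\|_{C^1}\leq C$.
\end{lem}

\begin{proof}
We work with $\tilde g_a$ and $h_a$, omit the index from $l$, $u$ and $\cF$, and put $\phi=\|\cF\|_\infty$. As $K$ is a Killing field, \eqref{de0} gives
\[
B:=l^{-1}\nabla K^\flat=\tfrac12 l^{-1}d(le^0)=du\wedge e^0+\tfrac12\cF .
\]
The Killing identity $\nabla^2_{X,Y}K=R(X,K)Y$ gives $|\nabla B|\leq C(1+|B|^2)$. By $(*)$,
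\begin{equation}\label{dF}
|\nabla\cF|\leq C(1+|du|^2+|\cF|^2).
\end{equation}

If $du\neq0$, start a geodesic at a maximum point of $|du|$, in the horizontal unit direction $X$ of $\grad u$. At its initial point $u'=\|du\|_\infty$ and $u''=0$. Since $K$ is a Jacobi field, at that point
\[
2(u')^2=\frac{(l^2)''}{2l^2}=|B(X,\cdot)|^2-\sec(X,e_0)\leq (u')^2+\tfrac14\phi^2+C .
\]
Thus $\|du\|_\infty\leq \frac12\phi+C$, and it remains to bound $\phi$.

Suppose that $\phi\geq1$. Then $|\nabla\cF|\leq C\phi^2$ by \eqref{dF}, so $|\cF|\geq\phi/2$ on a coordinate ball of radius $r=1/(C\phi)$ in one of the charts. On this ball O'Neill's formula $\sec(\xi_i,\xi_j)=\sec(e_i,e_j)+\frac34\cF(\xi_i,\xi_j)^2$ yields $\scal(h_a)\geq\frac38\phi^2-C$. On the other hand, $h_a\to h$ in $C^1$, so in coordinates
\[
\scal(h_a)=\partial_i\bigl(h_a^{jk}\Gamma^i_{jk}-h_a^{ik}\Gamma^j_{jk}\bigr)+O(1),
\]
and the bracket is uniformly bounded. By the Euclidean divergence theorem, the mean of $\scal(h_a)$ over the ball is at most $C/r$. Hence $\phi^2\leq C\phi$.
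\end{proof}

We can now replace $h_a$ by the limit metric.

\begin{cor}\label{hatg}
The $C^1$-metrics $\hat g_a=h+l_a^2\omega_a^2$ on $M_a$ satisfy $\|\hat g_a-g_a\|_{C^1}\to0$.
\end{cor}

\begin{proof}
Orthonormalize the coordinate frame of a chart with respect to $h_a$. The corresponding adapted frame has bounded Christoffel symbols, by $(*)$ and Lemma \ref{bounds}. In this frame the components of $\hat g_a-\tilde g_a=f_a^*(h-h_a)$ are functions on $U$ that tend to zero in $C^1$.
\end{proof}

From now on adapted frames refer to $\hat g_a$ and to a fixed $h$-orthonormal $C^1$-frame on each chart. Both \eqref{de0} and $(*)$ remain valid.

\section{Spinors on $\bbS^1$-bundles}

We recall the notions of \cite{Mor,AB,Roos} in terms of adapted frames. Such a frame lifts to the spin structure over $U\times\bbR$. After one turn around the fiber the lift returns to itself or to its negative, and by connectedness the sign is the same in all charts. In the first case the local circle actions lift, and the spin structure is called \emph{projectable}. In the second case it is \emph{nonprojectable}.

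Spinors thus become functions $\varphi(y,\theta)$ with values in the spinor module $\Sigma_{n+1}$, periodic or antiperiodic in $\theta$. Clifford multiplication $\gamma$ by $e_\alpha$ becomes a constant skew-Hermitian matrix $\gamma_\alpha$ with $\gamma_\alpha^2=-1$. Changes of chart and elements of $\Gamma$ act by $\theta\mapsto\pm\theta+\tau(y)$ and by matrices independent of $\theta$. So the $L^2$-spinors whose Fourier series contain only $e^{\pm ik\theta}$ form a well-defined space $E_k$, and
\[
L^2(\Sigma M_a)=\bigoplus_{k\geq0}E_k
\]
orthogonally. Here $k\in\bbZ$ in the projectable case and $k\in\bbZ+\frac12$ otherwise. Each $E_k$ has infinite dimension, as one sees over the regular part of $N$.

Suppose that the spin structure is projectable. Embed $\mathrm O(n)$ in $\SO(n+1)$ by $A\mapsto\operatorname{diag}(\det A,A)$, and let $G\subset\Spin(n+1)$ be its preimage. An orthonormal frame at a point of $U$ determines an adapted frame along the fiber, which has two closed lifts. These lifts form a principal $G$-bundle $P$ that doubly covers the frame bundle of $N$. The isomorphism $\mathrm{Cl}_n\to\mathrm{Cl}^0_{n+1}$, $v\mapsto e_0v$, carries $\Pin^-(n)$ to $G$ and fixes $\Spin(n)$. Thus $P$ is a $\mathrm{pin}^-$ structure, and it restricts to a spin structure if $N$ is oriented. This is the \emph{induced structure}.

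The sections of $S=P\times_G\Sigma_{n+1}$ are the spinors independent of $\theta$. For a $\cK$-valued two-form $\cF$ on $N$ we let
\[
\cD_\cF=\sum_{i=1}^n\gamma_i\nabla_{\xi_i}-\tfrac14\gamma_0\gamma(\cF)
\]
act in $L^2(S,\dvol_h)$, where $\nabla$ is induced by the Levi-Civita connection of $h$. The last term is symmetric. It is globally defined, because $e_0$ and $\cF$ change sign together.

To recover the notation of \cite{Roos}, let $N$ first be oriented and let $\omega_n^\bbC$ be its complex volume element. If $n$ is even, then $S=\Sigma N$, and $i\gamma_0=\omega_n^\bbC$ for the choice of $\Sigma_{n+1}$ made in \cite{Roos}. If $n$ is odd, the eigenspaces of $\omega_n^\bbC$ split $S$ as $\Sigma^+N\oplus\Sigma^-N$. The involution $i\gamma_0$ interchanges the summands and anticommutes with $\gamma_1,\dots,\gamma_n$; we use it to identify them. Therefore
\begin{equation}\label{dictionary}
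\cD_\cF=D^N+\tfrac i4\omega_n^\bbC\gamma(\cF)
\qquad\text{or}\qquad
\cD_\cF=\begin{pmatrix}D^N&\frac i4\gamma(\cF)\\[2pt] \frac i4\gamma(\cF)&-D^N\end{pmatrix}
\end{equation}
for $n$ even or odd, respectively.

If $N$ is nonorientable, \eqref{dictionary} is to be read in oriented charts. As a module over $\mathrm{Cl}_n\cong\mathrm{Cl}_{n+1}^0$, the space $\Sigma_{n+1}$ is irreducible for even $n$ and is the sum of the two irreducible complex modules for odd $n$. Moreover, $\gamma_0$ gives an isomorphism $S\cong S\otimes\cK^\bbC$. So $S$ is the twisted $\mathrm{pin}^-$ bundle $\Sigma^PN\otimes\cK^\bbC$, respectively $(\Sigma^{P+}N\oplus\Sigma^{P-}N)\otimes\cK^\bbC$, of \cite{Roos}, and $\cD_0$ is its Dirac operator.

\section{The operators of the invariant metric}

Let $D_a$ and $\hat D_a$ be the Dirac operators of $g_a$ and $\hat g_a$. Let $b_a$ be the positive $g_a$-symmetric endomorphism with $\hat g_a(b_aX,b_aY)=g_a(X,Y)$. It maps orthonormal frames to orthonormal frames and so identifies the two spinor bundles. After multiplication by $(\det b_a)^{1/2}$ this identification is unitary on $L^2$ and preserves the Sobolev space $H^1$. We regard both operators as acting on this common space.

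\begin{lem}\label{compare}
The difference of the two spinor connections tends to zero uniformly. The operator $\hat D_a$ is self-adjoint on $H^1$ with compact resolvent, and there are $\delta_a\to0$ such that
\[
\|(D_a-\hat D_a)\varphi\|\leq\delta_a\bigl(\|\hat D_a\varphi\|+\|\varphi\|\bigr)\qquad\text{for all }\varphi\in H^1 .
\]
\end{lem}

\begin{proof}
By Corollary \ref{hatg}, $\eta_a=\|b_a-1\|_{C^1}\to0$. Take a $g_a$-orthonormal frame $(v_\alpha)$ with $\nabla v_\alpha=0$ at a given point. There the Lie brackets of the frame $(b_av_\alpha)$ are $O(\eta_a)$, and hence so are its Christoffel symbols for $\hat g_a$. This proves the first claim and shows that
\[
(\hat D_a-D_a)\varphi=\sum_\alpha\gamma(v_\alpha)\nabla_{(b_a-1)v_\alpha}\varphi+O(\eta_a)\varphi .
\]
The formula $D_a^2=\nabla^*\nabla+\frac14\scal(g_a)$ gives $\|\nabla\varphi\|\leq\|D_a\varphi\|+C\|\varphi\|$. Hence
\[
\|(\hat D_a-D_a)\varphi\|\leq C\eta_a\bigl(\|D_a\varphi\|+\|\varphi\|\bigr).
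\]
Once $C\eta_a\leq\frac12$, the stated inequality follows with $\delta_a=2C\eta_a$. As $\hat D_a$ is symmetric, it is self-adjoint on $H^1$ by the Kato--Rellich theorem. Its resolvent is compact since $H^1$ embeds compactly in $L^2$.
\end{proof}

The next proposition is the core of the proof. Put $c_a=\frac14\|\gamma(\cF_a)\|_\infty$, which is bounded by Lemma \ref{bounds}.

\begin{prop}\label{core}
The spaces $E_k$ reduce $\hat D_a$, and
\begin{equation}\label{gap}
\|\hat D_a\varphi\|\geq\Bigl(\frac{k}{\ell_a}-c_a\Bigr)\|\varphi\|\qquad\text{for all }\varphi\in E_k\cap H^1 .
\end{equation}
If the spin structure is projectable, then $Q_a\psi=(2\pi l_a)^{-1/2}\psi$ is an isometry from $L^2(S,\dvol_h)$ onto $E_0$, and
\begin{equation}\label{intertwine}
\hat D_aQ_a=Q_a\cD_{\cF_a}.
\end{equation}
\end{prop}

\begin{proof}
We omit the index $a$. In any orthonormal frame, with $\Gamma_{\alpha\beta\nu}=\langle\nabla_{e_\alpha}e_\beta,e_\nu\rangle$, the Dirac operator is $\sum\gamma_\alpha e_\alpha+\frac14\sum\Gamma_{\alpha\beta\nu}\gamma_\alpha\gamma_\beta\gamma_\nu$. Separate the terms with a repeated index, and use $de^\beta=\sum\Gamma_{\alpha\beta\nu}e^\alpha\wedge e^\nu$ for the others. This gives the standard expression
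\begin{equation}\label{frame}
\sum_\alpha\Bigl(\gamma_\alpha\bigl(e_\alpha+\tfrac12\dive e_\alpha\bigr)-\tfrac14\gamma(e^\alpha\wedge de^\alpha)\Bigr).
\end{equation}
In an adapted frame the volume form is $l\,d\theta\wedge\dvol_h$, so $\dive e_0=0$ and $\dive e_i=\dive\xi_i+\xi_i(u)$. Also $e^0\wedge de^0=e^0\wedge\cF$ by \eqref{de0}. Hence
\[
\hat D=l^{-1}D^V+D^H-\tfrac14\gamma_0\gamma(\cF),\qquad D^V=\gamma_0\partial_\theta,
\]
where $D^H$ consists of the terms of \eqref{frame} with $\alpha\geq1$. The operator $D^V$ does not depend on the sign of $K$. It is thus globally defined and symmetric, and it commutes with $l$. Consequently $D^H$ is globally defined and symmetric too. No coefficient depends on $\theta$, so on $H^1$ all three summands commute with the projections onto the $E_k$.

The operator $D^H$ involves only odd products of $\gamma_1,\dots,\gamma_n$, so it anticommutes with $D^V$. Let $\varphi\in E_k\cap H^1$ be a unit spinor. Then $D^V\varphi\in E_k\cap H^1$ and $\|D^V\varphi\|=k$, and anticommutation gives $\operatorname{Re}\langle D^H\varphi,D^V\varphi\rangle=0$. Therefore
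\[
k\,\|\hat D\varphi\|\geq\operatorname{Re}\langle\hat D\varphi,D^V\varphi\rangle\geq\langle l^{-1}D^V\varphi,D^V\varphi\rangle-ck\geq\frac{k^2}{\ell}-ck .
\]
This proves \eqref{gap} for $k>0$. For $k=0$ there is nothing to prove.

Integration over $\theta$ shows that $Q$ is an isometry onto $E_0$. We have $D^VQ=0$, and the derivative of $l^{-1/2}$ cancels the term $\frac12\xi_i(u)$ in $D^H$. What remains of $D^H$ is the expression \eqref{frame} for the frame $(\xi_i)$ on $N$, that is, $\cD_0$. This proves \eqref{intertwine}.
\end{proof}

In particular, $\cD_{\cF_a}$ is self-adjoint on $H^1(S)$ with compact resolvent. The same then holds for all its bounded symmetric perturbations.

\section{Eigenvalues in the presence of a potential}

Let $Z_a$ be symmetric endomorphism fields of $\Sigma M_a$ with $\|Z_a\|_{L^\infty}\leq\Lambda$, and put $T_a=D_a+Z_a$. Let $C_A$ be any constant with $|A_a|\leq C_A$ for all $a$; one exists by Lemma \ref{bounds}. Eigenvalues are counted with multiplicity. By Lemma \ref{compare},
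\begin{equation}\label{graph}
\|T_a\varphi\|\geq(1-\delta_a)\|\hat D_a\varphi\|-(\delta_a+\Lambda)\|\varphi\|\qquad\text{for all }\varphi\in H^1 .
\end{equation}

\subsection{Nonprojectable spin structures}

The quantity written $k/l_a$ in \cite{Roos} is understood as $|k|/\ell_a$, in accordance with \cite{Amm}.

\begin{thm}[{\cite[Theorem 5.1]{Roos}}]\label{nonproj}
Suppose that the spin structures are nonprojectable. The eigenvalues of $D_a+Z_a$ can be indexed as $\lambda_{k,j}(a)$, with $k\in\bbZ+\frac12$ and $j\in\bbZ$, so that the following holds. For every $\eps>0$ there is an $a_0$ such that
\begin{equation}\label{lower}
|\lambda_{k,j}(a)|\geq\sinh\left(\arsinh\left(\frac{|k|}{\ell_a}-\frac12\Bigl[\frac n2\Bigr]^{1/2}C_A-\eps\right)-\eps\right)-\Lambda
\end{equation}
for all $a\geq a_0$ and all $k,j$. In particular, all eigenvalues diverge.
\end{thm}

\begin{proof}
List the eigenvalues $\lambda_m$ of $T_a$ and $\hat\lambda_m$ of $\hat D_a$ by increasing modulus. For $\hat D_a$ use an eigenbasis each of whose members lies in some $E_k$. By the min-max principle, $|\lambda_m|$ is the minimum, over $m$-dimensional subspaces of $H^1$, of the maximum of $\|T_a\varphi\|/\|\varphi\|$, and likewise for $|\hat\lambda_m|$. So \eqref{graph} gives
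\[
|\lambda_m|\geq(1-\delta_a)|\hat\lambda_m|-\delta_a-\Lambda .
\]
Say that $\lambda_m$ has weight $k$ if the $m$-th basis spinor lies in $E_k$. Each weight occurs infinitely often, so we can index the eigenvalues of weight $k$ by the pairs $(\pm k,j)$, in any order. Then \eqref{gap} yields
\begin{equation}\label{linear}
|\lambda_{k,j}(a)|\geq(1-\delta_a)\Bigl(\frac{|k|}{\ell_a}-c_a\Bigr)-\delta_a-\Lambda .
\end{equation}

It remains to compare constants. At a point, write $\cF_a=\sum_{p\leq[n/2]}t_p\,e^{2p-1}\wedge e^{2p}$ in a suitable orthonormal coframe. Then $|\gamma(\cF_a)|\leq\sum|t_p|\leq[n/2]^{1/2}|\cF_a|_h$, as in \cite[Lemma 3.3]{HM}. Since $h_a\to h$, we get $c_a\leq\frac12[n/2]^{1/2}C_A+o(1)$.

Put $x=|k|/\ell_a-\frac12[n/2]^{1/2}C_A$. If $x\leq0$, the right side of \eqref{lower} is negative. If $x>0$, the right side of \eqref{linear} is at least $e^{-\eps}(x-\eps)-\Lambda$ for $a\geq a_0$, with $a_0$ independent of $k$ and $j$. Now apply $\sinh(t-\eps)\leq e^{-\eps}\sinh t$ with $t=\arsinh(x-\eps)$.
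\end{proof}

\subsection{Projectable spin structures}

Suppose now that the spin structures are projectable and all induce the same structure on $N$. Then $S$ does not depend on $a$. The operator $\cZ_a=Q_a^*Z_aQ_a$ is the symmetric endomorphism field of $S$ given in adapted frames by
\[
\cZ_a(y)=\frac1{2\pi}\int_0^{2\pi}Z_a(y,\theta)\,d\theta .
\]

\begin{thm}[{\cite[Theorem 5.2]{Roos}}]\label{proj}
In this situation the eigenvalues of $D_a+Z_a$ can be indexed as $\lambda_{k,j}(a)$, with $k,j\in\bbZ$, so that \eqref{lower} holds as in Theorem \ref{nonproj}. In particular, those with $k\neq0$ diverge.

Assume also that $\|Z_a\|_{W^{1,\infty}}\leq\Lambda$. Then the sequence $(\cF_a,\cZ_a)$ is precompact in $C^{0,\alpha}$ for every $\alpha\in[0,1)$, and its limit points lie in $W^{1,\infty}$. Along any subsequence with $(\cF_a,\cZ_a)\to(\cF,\cZ)$, the indexing can be chosen so that in addition $\lambda_{0,j}(a)\to\mu_j$ for every $j$. Here $(\mu_j)_{j\in\bbZ}$ are the eigenvalues of $T=\cD_\cF+\cZ$ in $L^2(S,\dvol_h)$, that is, of
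\begin{align*}
&D^N+\tfrac i4\omega_n^\bbC\gamma(\cF)+\cZ&&\text{for even $n$,}\\[4pt]
&\begin{pmatrix}D^N+\cZ^{++}&\frac i4\gamma(\cF)+\cZ^{-+}\\[2pt] \frac i4\gamma(\cF)+\cZ^{+-}&-D^N+\cZ^{--}\end{pmatrix}&&\text{for odd $n$.}
\end{align*}
For nonorientable $N$ these formulas refer to the twisted $\mathrm{pin}^-$ bundle, as explained in Section 3.
\end{thm}

In \cite{Roos} the subsequence is chosen during the proof. It cannot be avoided, as $Z_a=(-1)^a$ shows.

\begin{proof}
The proof of Theorem \ref{nonproj} gives the first statement without change.

By $(*)$ and Lemma \ref{bounds}, the Christoffel symbols of our adapted frames are uniformly bounded. Together with the first claim of Lemma \ref{compare}, this gives $|e_i(Z_a)|\leq C$ for the matrix of $Z_a$. Since $e_i=\xi_i-\omega_a(\xi_i)\partial_\theta$ and $\omega_a(\xi_i)$ is independent of $\theta$, the fiber average of $e_i(Z_a)$ is $\xi_i(\cZ_a)$. Thus the $\cZ_a$ are bounded in $W^{1,\infty}$, as are the $\cF_a$ by Lemma \ref{bounds}. The Arzel\`a--Ascoli theorem gives the compactness statement.

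Pass to a convergent subsequence and put
\[
R_a=(T_a-i)^{-1},\qquad R=(T-i)^{-1},\qquad \Pi_a=1-Q_aQ_a^* .
\]
Both resolvents have norm at most one, and $\Pi_a$ is the projection onto $\bigoplus_{k\geq1}E_k$. By \eqref{graph} we have $\|\hat D_aR_a^*\|\leq C$. As the $E_k$ reduce $\hat D_a$, it follows from \eqref{gap} that
\begin{equation}\label{high}
\|R_a\Pi_a\|=\|\Pi_aR_a^*\|\leq C\ell_a .
\end{equation}
Let $W_a=\cZ_a-\cZ-\frac14\gamma_0\gamma(\cF_a-\cF)$. By \eqref{intertwine}, on $H^1(S)$ we have
\[
T_aQ_a-Q_aT=(D_a-\hat D_a)Q_a+\Pi_aZ_aQ_a+Q_aW_a .
\]
We insert this into the identity
\[
R_a-Q_aRQ_a^*=R_a\Pi_a-R_a(T_aQ_a-Q_aT)RQ_a^* .
\]
Lemma \ref{compare} gives $\|(D_a-\hat D_a)Q_aR\|\leq\delta_a(\|\cD_{\cF_a}R\|+1)\leq C\delta_a$. Both terms containing $\Pi_a$ are controlled by \eqref{high}. Therefore
\begin{equation}\label{resolvent}
\|R_a-Q_aRQ_a^*\|\leq C(\ell_a+\delta_a)+\|R_aQ_aW_aR\| ,
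\end{equation}
and this tends to zero because $\|W_a\|_\infty\to0$.

The operator $Q_aRQ_a^*$ is compact and normal. For every $a$ its nonzero eigenvalues are the numbers $(\mu_j-i)^{-1}$. By normality, the norm of its resolvent is the inverse of the distance to this fixed spectrum. So the spectrum of $R_a$ eventually lies in any given neighborhood of that set. Moreover, the Riesz projections of the two operators for a small circle around $(\mu_j-i)^{-1}$ differ by $o(1)$ in norm, and hence eventually have equal rank. Thus in every bounded interval whose endpoints are not eigenvalues of $T$, the eigenvalues of $T_a$ converge with multiplicity to those of $T$.

By \eqref{linear}, all eigenvalues of $T_a$ in such an interval have weight $0$ for large $a$. We are free to permute the eigenvalues of weight $0$. Let the interval grow to $\bbR$ sufficiently slowly with $a$, and give the index $(0,j)$ to the eigenvalue in it that is matched with $\mu_j$. Distribute the remaining indices $(0,j)$ arbitrarily. Then $\lambda_{0,j}(a)\to\mu_j$ for every $j$.
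\end{proof}

\section{Discussion of the hypotheses}

For $Z_a=0$ the limit operator is $\cD_\cF$, which gives \cite[Corollary 6.1]{Roos}. The proof of \eqref{gap} uses neither a curvature bound nor a bound on $\grad l$. It applies to any closed manifold with a free isometric circle action and a nonprojectable spin structure, and shows that every Dirac eigenvalue satisfies
\[
|\lambda|\geq\frac1{2\|l\|_\infty}-\frac14\|\gamma(l\,d\omega)\|_\infty .
\]
In \cite[Theorem 4.2]{Amm} the first term carries the factor $(1-2\|\grad l\|_\infty)^{1/2}$, and $\|\grad l\|_\infty<\frac12$ is assumed. That factor comes from squaring the operator, which differentiates $l$.

The derivative of $Z_a$ was used only to make $\cZ_a$ converge uniformly to a Lipschitz limit. For the convergence of the spectrum it is not needed.

\begin{cor}
In Theorem \ref{proj} assume only $\|Z_a\|_{L^\infty}\leq\Lambda$. Pass to a subsequence along which $\cF_a\to\cF$ uniformly and $\cZ_a\to\cZ$ in the weak-$*$ topology of $L^\infty$. Then $\|R_a-Q_aRQ_a^*\|\to0$, and for a suitable indexing the $\lambda_{0,j}(a)$ converge to the eigenvalues of $T=\cD_\cF+\cZ$.
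\end{cor}

\begin{proof}
Only the last term of \eqref{resolvent} needs attention. Since $\cD_{\cF_a}Q_a^*=Q_a^*\hat D_a$ on $H^1$ and $\|\hat D_aR_a^*\|\leq C$, the operators $Y_a=(T+i)Q_a^*R_a^*$ are uniformly bounded. We have $R_aQ_a=Y_a^*R$, so that term is at most $C\|RW_aR\|$. This tends to zero, because $R$ is compact and the bounded sequence $W_a$ tends to zero in the weak operator topology.
\end{proof}

\end{document}
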